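# Instability of flat amorphous graphene: exact results for arbitrary networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Puckering of amorphous graphene has so far been established by relaxing individual samples. Here we prove it for whole classes of three-coordinated networks, using the Keating energy supplemented by a bending term. A flat state is either a saddle point or a global minimum, so it is never metastable. Without the bending term, a sum rule shows that the honeycomb is the only network with a stable flat state, and bounds the puckering energy through the ring statistics. For any bending stiffness, a single pentagon or heptagon surrounded by enough hexagons destabilizes the plane, whatever the rest of the network. Random bond switching therefore produces, with probability exponentially close to one, an extensive number of imaginary modes and an extensive puckering energy. Finally, a stable sheet of thickness $H$ has mean tension $O((1+H^2)/R^2)$ in every disc of radius $R$.

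## 1 Introduction

Amorphous graphene is a two-dimensional continuous random network: every atom has three neighbors, but the rings have various sizes. Kapko et al. [1] described a flat model made by Wooten–Winer–Weaire bond switching [2] and relaxed with a Keating potential [3]. Li et al. [4] relaxed three such models by density functional theory. They reported a locally stable flat state, and a puckered state about 0.1 eV per atom below it, with buckyball-sized domes at the pentagons. Li and Drabold [5] later found imaginary modes in one flat model, and recent simulations also show strong corrugation [6].

Continuum elasticity predicts that isolated disclinations buckle [7], that defects of finite energy buckle only above a threshold [8], and, from field theory, that random stress destabilizes a flat membrane at zero temperature [9,10]. Rigorous results include energy scaling laws for single defects in a continuum [11] and the ground states of the purely hexagonal lattice [12]. We know of no proof of puckering for a class of disordered atomic networks.

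Here we give such proofs for a fully nonlinear valence force field. They cover every non-hexagonal network when the bending stiffness is small (Theorem 2), and random networks at every stiffness (Theorems 4 and 5). They also exclude a metastable flat state (Theorem 1), and show that pentagons are not the only rings that force puckering.

## 2 Models

### 2.1 Networks and energy

A network is a three-coordinated graph dividing a torus into rings. It has $N$ atoms per cell and is repeated periodically. The ideal bond length is the unit of length.

Let $\mathbf b_1,\mathbf b_2,\mathbf b_3$ be the bonds leaving an atom, and let $G_{jk}=\mathbf b_j\cdot\mathbf b_k$ be their Gram matrix. Its ideal value $G^0$ has diagonal entries $1$ and other entries $-1/2$. Put
$$\epsilon_j=G_{jj}-1,\qquad \eta_{jk}=G_{jk}+\tfrac12,\qquad \mathbf p=\mathbf b_1+\mathbf b_2+\mathbf b_3 .$$
The energy is $E=\sum_vW_v$, where $W_v=W(G_v)$ and
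$$W=\frac\alpha2\sum_j\epsilon_j^2+\beta\sum_{j<k}\eta_{jk}^2+\gamma|\mathbf p|^2,\qquad \alpha,\beta>0,\quad\gamma\ge0. \tag{1}$$
For $\gamma=0$ this is the potential of Ref. [1], for which $\beta<\alpha$. The last term is a "dangling bond" term of the kind used in Refs. [13,14], and supplies the bending stiffness. It is affine in $G$:
$$|\mathbf p|^2=\sum_j\epsilon_j+2\sum_{j<k}\eta_{jk}. \tag{2}$$

Positions are $\mathbf r=(r^1,r^2,r^3)=(\mathbf x,h)$, and the two periods span the horizontal plane. A state is *flat* if $h=0$. The sheet is free-standing, so an *equilibrium* is stationary with respect to both the atoms and the periods. It is *stable* if the second variation of $E$ is nonnegative in every supercell.

For a flat equilibrium, $\Delta$ denotes the energy per atom that can be released in three dimensions, and $n_-$ the number of imaginary out-of-plane modes per atom. Both are suprema over supercells.

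### 2.2 Out-of-plane stiffness

Since $W$ is quadratic in $G$,
$$W(G+g)=W(G)+\operatorname{tr}(Sg)+q(g), \tag{3}$$
where
$$S_{jj}=\alpha\epsilon_j+\gamma,\qquad S_{jk}=\beta\eta_{jk}+\gamma\ \ (j\ne k),\qquad q(g)=\frac\alpha2\sum_j g_{jj}^2+\beta\sum_{j<k}g_{jk}^2 .$$
For a function $f$ on the atoms, let $g_v(f)_{jk}=(f_j-f_v)(f_k-f_v)$, where $j,k$ run over the neighbors of $v$. Then $G_v=\sum_\mu g_v(r^\mu)$. Given a state, define
$$\Omega(f)=\sum_v\operatorname{tr}\big(S_v\,g_v(f)\big)=\sum_{\rm pairs}\omega_{ij}(f_i-f_j)^2 . \tag{4}$$
The second form follows by polarization; each $v$ contributes the six pairs formed from itself and its neighbors. Sums run over one cell if $f$ has periodic differences, and over the infinite sheet if $f$ has finite support.

In terms of the associated bilinear form, equilibrium means that
$$\Omega(r^\mu,f)=0 \tag{5}$$
for all $\mu$ and all such $f$. If a flat state is displaced vertically by $tf$, its energy changes by exactly
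$$t^2\,\Omega(f)+t^4Q(f),\qquad Q(f)=\sum_vq(g_v(f))\ge0. \tag{6}$$

### 2.3 Regular states and local tension

Some results require that the sheet has not collapsed. Fix any $D\ge2$. A state is *regular* if:

- bonds are no longer than $D$, and rings have at most $D$ atoms;
- the projection $\mathbf x$ draws the network without crossings, with the rings as faces;
- $|\mathbf x_i-\mathbf x_j|$ is at least $1/D$ times the graph distance from $i$ to $j$.

Below, $K$ and $c$ are positive constants that may change from line to line. Unless stated otherwise, they and the $O(\cdot)$ terms depend only on $\alpha,\beta,\gamma,D$. In a regular state $|\omega_{ij}|\le K$, the area per atom lies between $c$ and $K$, and a disc of radius $R\ge1$ contains $O(R^2)$ atoms.

Fix a smooth even function $k$ that is positive on $[0,2)$ and zero on $[2,\infty)$. Define the radial bump $\chi(r)=\int_r^\infty s\,k(s)^2\,ds$. For $R\ge1$ put
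$$t_R(\mathbf z)=\sum_{\rm pairs}\omega_{ij}\,|\mathbf d_{ij}|^2\,\chi\big(|\mathbf m_{ij}-\mathbf z|/R\big), \tag{7}$$
where $\mathbf d_{ij}=\mathbf x_i-\mathbf x_j$ and $\mathbf m_{ij}$ is the midpoint. This is a weighted virial, and $t_R/R^2$ is proportional to the mean tension within distance $2R$ of $\mathbf z$.

Brackets will denote the average over $\mathbf z$. In equilibrium $\Omega(x^1)+\Omega(x^2)=0$, and hence
$$\langle t_R\rangle=0. \tag{8}$$

**Lemma 1.** *Consider a regular flat equilibrium, a length $\Lambda\ge1$ and a periodic function $y\ge0$. Suppose that wherever $y(\mathbf z)>0$ there is a function $f$, supported within $K\Lambda$ of $\mathbf z$, with bond differences at most $K$ and $\Omega(f)\le-y(\mathbf z)$. Then*
$$\Delta\ge c\,\langle y^2\rangle/\Lambda^4,\qquad n_-\ge c\,\langle 1_{y>0}\rangle/\Lambda^2 .$$

*Proof.* We have $Q(f)\le K\Lambda^2$. By (6), a suitable multiple of $f$ lowers the energy by at least $c\,y^2/\Lambda^2$. Place these functions on a square grid of spacing $O(\Lambda)$ in a large supercell, far enough apart that no $W_v$ involves two of them. The energy gains add, and the functions span a subspace on which $\Omega$ is negative definite. Averaging over the offset of the grid gives both bounds. ∎

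## 3 Crystalline graphene

The ideal honeycomb has $E=0$ and is a ground state. Its bending modulus is $\sqrt3\,\gamma/2$. We need two facts about crystalline regions inside an otherwise arbitrary network. The first is that a strained crystallite wrinkles unless it is under tension.

**Lemma 2.** *In a regular flat state, suppose that the atoms within $2R+2D$ of $\mathbf z$ lie in a patch with the connectivity of a piece of honeycomb. Put $w_v=\chi(|\mathbf x_v-\mathbf z|/R)$. There are four functions $f_a$, supported within $2R$ of $\mathbf z$ and with bounded bond differences, such that*
$$\sum_{a=1}^4\Omega(f_a)\le t_R(\mathbf z)-\sum_vw_vW_v+KR^{3/2}. \tag{9}$$

*Proof.* Let $(X^1,X^2)$ be the ideal honeycomb coordinates of the patch, and let $\lambda=\sqrt R$. Take the real and imaginary parts of
$$\psi^\mu_v=\lambda\sqrt{w_v}\,e^{iX^\mu_v/\lambda},\qquad\mu=1,2.$$
These are spirals of the type introduced by Nash [15]. Since $\chi$ is smooth, nonnegative and compactly supported, $\sqrt\chi$ is Lipschitz. Across a bond we therefore have
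$$\psi^\mu_j-\psi^\mu_v=e^{iX_v^\mu/\lambda}\big[\,i\sqrt{w_v}\,(X^\mu_j-X^\mu_v)+O(\lambda/R+1/\lambda)\big].$$
Thus $\sum_ag_v(f_a)=w_vG^0+O(R^{-1/2})$, and
$$\sum_a\Omega(f_a)=\sum_vw_v\operatorname{tr}(S_vG^0)+O(R^{3/2}).$$
By (1) and (2), $\operatorname{tr}S(G-G^0)=2W-\gamma|\mathbf p|^2\ge W$. Finally, moving the weights from atoms to pair midpoints gives $\sum_vw_v\operatorname{tr}(S_vG_v)=t_R(\mathbf z)+O(R)$. ∎

The second fact is that the crystal around an odd ring is strained in every regular flat state. Glue $n$ sectors of honeycomb, each of angle $60^\circ$ with its apex at a ring center, into a cone. An $n$-membered ring is *$\ell$-isolated* if the network around it has the connectivity of this cone out to distance $\ell$.

We use the rigidity theorem of Friesecke, James and Müller [16]. For a bounded connected Lipschitz domain $U\subset\mathbb R^2$ and $F\in W^{1,2}(U;\mathbb R^2)$, there is a rotation $P$ with
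$$\int_U|\nabla F-P|^2\le C(U)\int_U\operatorname{dist}^2(\nabla F,SO(2)).$$
The constant is unchanged when $U$ is dilated.

**Lemma 3.** *Let a regular flat state contain an $\ell$-isolated pentagon or heptagon, with $\ell\ge80D^2$. Put $R=\ell/(40D)$. Within distance $K\ell$ of the ring there is a disc of radius $R/2$, at every point $\mathbf z$ of which Lemma 2 applies and $\sum_vw_vW_v\ge cR^2$.*

*Proof.* Consider the hexagons of the ideal cone that meet the annulus with radii $\ell/4$ and $\ell/2$. Let $\mathcal E$ be the actual energy of their atoms. Divide each hexagon into six triangles. Let $F$ be the piecewise affine map that sends each atom to its actual position, and each center to the mean position of its six atoms.

On each hexagon,
$$\operatorname{dist}^2(\nabla F,SO(2))\le K\sum_{v\in\rm hexagon}W_v .$$
Indeed, if the sum on the right is small, the sides are near $1$ and each interior angle is near $120^\circ$ or $240^\circ$. The angles total $720^\circ$, so all are near $120^\circ$. The ring is then within $O((\sum W_v)^{1/2})$ of a regular hexagon. All rings have the same orientation, because the drawing has no crossings. If the sum is not small, the inequality follows from $|\nabla F|\le K$.

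Unroll the annulus and cover it by $120^\circ$ sectors $U_1,\dots,U_{n+1}$, each advanced by $60^\circ$ from the previous one. The rigidity theorem gives rotations $P_j$, and comparison on the overlaps gives $\ell^2|P_{j+1}-P_j|^2\le K\mathcal E$. The sector $U_{n+1}$ is $U_1$ in coordinates rotated by $n\pi/3$. We may therefore take $P_{n+1}$ to differ from $P_1$ by this rotation, which is nontrivial for $n=5,7$. Hence $\mathcal E\ge c\ell^2$.

These atoms can be covered by $O(1)$ discs of radius $R/2$ centered on some of them. One such disc contains energy at least $cR^2$. For $\mathbf z$ in this disc, all its atoms have $w_v\ge\chi(1)>0$. Moreover, every atom within $2R+2D$ of $\mathbf z$ is within graph distance $4DR=\ell/10$ of the central atom. It therefore lies in a honeycomb patch. ∎

## 4 Amorphous graphene

### 4.1 Absence of a barrier

**Theorem 1.** *In any given cell, a flat equilibrium either has an imaginary out-of-plane mode, or minimizes $E$ among all three-dimensional configurations and all choices of the periods.*

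*Proof.* We use Connelly's stress matrix argument [17]. Suppose that $\Omega\ge0$ on periodic functions. Every function with periodic differences is a periodic function plus a linear combination of $x^1$ and $x^2$. By (5), $\Omega$ is nonnegative on all such functions and vanishes on $x^1$ and $x^2$. For any other configuration $\tilde{\mathbf r}$, Eq. (3) then gives
$$E(\tilde{\mathbf r})-E(\mathbf x)=\sum_{\mu=1}^3\Omega(\tilde r^\mu)+\sum_vq(\tilde G_v-G_v)\ge0. \qquad ∎$$

For the energy (1), a lower puckered state thus implies that the flat state can be left with no barrier. This agrees with the imaginary modes of Ref. [5], and differs from the picture of a locally stable plane in Ref. [4].

### 4.2 Ring statistics

**Theorem 2.** *Let $\beta\le\alpha$, and let the network have no cycle shorter than five. For any flat equilibrium put $e=E/N$ and*
$$\theta=\frac{2\alpha}{2\alpha+\beta}\,e-3\gamma .$$
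*If $\theta>0$, the equilibrium is unstable in its own cell, and*
$$\Delta\ge\frac{\theta^2}{18\alpha+12\beta},\qquad n_-\ge\frac{\theta^2}{5000\,\alpha e}. \tag{10}$$
*If a fraction $f_5$ of the rings are pentagons, then*
$$e\ge\frac{5\sigma^2\alpha\beta}{2(\alpha+\sigma\beta)}\,f_5,\qquad\sigma=\tfrac12-\cos72^\circ. \tag{11}$$
*In particular, for $\gamma=0$, only the network made entirely of hexagons has a stable flat state.*

No regularity is assumed here.

*Proof.* Let $\xi_v$ be independent standard normal variables, and put
$$\zeta_v=\sqrt{2/3}\,\Big(\xi_v+\tfrac12\sum_{j\sim v}\xi_j\Big).$$
Let $v$ have neighbors $j,k,l$, and let $j',j''$ be the other neighbors of $j$. Then
$$\zeta_j-\zeta_v=(\xi_j-\xi_v+\xi_{j'}+\xi_{j''}-\xi_k-\xi_l)/\sqrt6 .$$
There are no cycles of length three or four, so the three differences at $v$ have unit variance and zero covariance. They are thus independent standard normal variables, and the expectation of $g_v(\zeta)$ is the identity matrix. Writing $X=\sum_v\sum_j\epsilon_j$, we obtain
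$$\mathbb E\,\Omega(\zeta)=\alpha X+3\gamma N,\qquad \mathbb E\,Q(\zeta)=\tfrac12(9\alpha+6\beta)N. \tag{12}$$

We next determine $X$. Let $Y=\sum_v\sum_{j<k}\eta_{jk}$ and $\Pi=\sum_v|\mathbf p_v|^2$, and let $E_0=E-\gamma\Pi$ be the Keating part of the energy. Equation (5) gives the virial identity
$$0=\sum_v\operatorname{tr}(S_vG_v)=\alpha X-\beta Y+2E_0+\gamma\Pi .$$
By (2), $\Pi=X+2Y$. Eliminating $Y$ gives the sum rule
$$(2\alpha+\beta)X=\beta\Pi-4E_0-2\gamma\Pi. \tag{13}$$

In a flat state, $G$ has eigenvalues $\lambda_1,\lambda_2,0$. Also $\operatorname{tr}(GG^0)=\frac32\operatorname{tr}G-\frac12|\mathbf p|^2$ and $\operatorname{tr}(G^0)^2=\frac92$. Therefore
$$\sum_j\epsilon_j^2+2\sum_{j<k}\eta_{jk}^2=\operatorname{tr}(G-G^0)^2=|\mathbf p|^2+(\lambda_1-\tfrac32)^2+(\lambda_2-\tfrac32)^2 .$$
Since $\beta\le\alpha$, it follows that $\beta\Pi\le2E_0$. Then (13) gives $(2\alpha+\beta)X\le-2E$, and (12) gives
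$$\mathbb E\,\Omega(\zeta)\le-\theta N .$$
Taking the expectation of (6) and minimizing over $t$ proves the first bound in (10).

The covariance matrix of $\zeta$ has norm at most $\frac23(\frac52)^2=\frac{25}6$. The absolute values of the negative eigenvalues of $\Omega$ therefore sum to at least $6\theta N/25$.

The $\gamma$ part of $\Omega$ is positive semidefinite, so the squares of these eigenvalues sum to at most $\operatorname{tr}\Omega_0^2$, where $\Omega_0$ is the remaining part. The map from $f$ to its $3N$ bond differences has squared norm at most $12$. Thus
$$\operatorname{tr}\Omega_0^2\le144\sum_v\Big(\alpha^2\sum_j\epsilon_j^2+2\beta^2\sum_{j<k}\eta_{jk}^2\Big)\le288\,\alpha E .$$
The Cauchy–Schwarz inequality now gives the second bound in (10).

To prove (11), let $\mathbf a_1,\dots,\mathbf a_5$ be the successive edges of a pentagon. They sum to zero, so a discrete Fourier transform gives $\sum\mathbf a_i\cdot\mathbf a_{i+1}\le\cos72^\circ\sum|\mathbf a_i|^2$. Equivalently, summing over its five corners and five sides,
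$$\sum\eta+\cos72^\circ\sum\epsilon\ge5\sigma .$$
Assign to each ring the energy of its corners and half that of its bonds, namely $\beta\sum\eta^2+\frac\alpha2\sum\epsilon^2$. By Cauchy–Schwarz and the identity $2\cos^272^\circ=\sigma$, a pentagon receives at least $5\sigma^2\alpha\beta/(\alpha+\sigma\beta)$. There are $N/2$ rings, which proves (11).

The mean ring size is six. Any network with a non-hexagonal ring therefore contains a pentagon, and has $\theta>0$ when $\gamma=0$. ∎

Table 1 applies the theorem to the three networks of Ref. [4]. The guaranteed range of $\gamma$ includes the potential of Ref. [1], but lies well below the stiffness of real carbon. The next two subsections allow any $\gamma$.

**Table 1.** Consequences of Theorem 2 for $\beta/\alpha=0.2$, rounded down.

| Network | $f_5$ | $e/\beta$ is at least | Unstable whenever $\gamma/\beta$ is at most |
|---|---|---|---|
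| 800 a-g | 0.335 | 0.029 | 0.0089 |
| 836 a-g1 | 0.25 | 0.021 | 0.0066 |
| 836 a-g2 | 0.24 | 0.021 | 0.0063 |

### 4.3 Stress and the scale of puckering

A dome detects local compression. Less obviously, local tension can also be detected, through the compression that must accompany it farther out. The next lemma makes this precise. For a function $\varphi$ on the plane, write $\varphi^{\mathbf z,R}_v=R\,\varphi((\mathbf x_v-\mathbf z)/R)$.

**Lemma 4.** *There are an absolute constant $M>1$, fixed functions $\varphi_0,\dots,\varphi_3\in C_c^\infty(\mathbb R^2)$ and a constant $K_0=K_0(\alpha,\beta,\gamma,D)$ such that, in every regular equilibrium and for all $\mathbf z$ and $R\ge1$,*
$$\big|\,t_R(\mathbf z)-\Omega(\varphi_0^{\mathbf z,R})\big|\le K_0, \tag{14}$$
$$\Big|\tfrac12t_{MR}(\mathbf z)-t_R(\mathbf z)-\sum_{a=1}^3\Omega(\varphi_a^{\mathbf z,R})\Big|\le K_0. \tag{15}$$

*Proof.* Taylor expansion about the midpoint of a pair gives
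$$\varphi_i^{\mathbf z,R}-\varphi_j^{\mathbf z,R}=\nabla\varphi\big((\mathbf m_{ij}-\mathbf z)/R\big)\cdot\mathbf d_{ij}+O(R^{-2}),$$
and only $O(R^2)$ pairs contribute. Hence
$$\Omega(\varphi^{\mathbf z,R})=\sum\omega_{ij}(\nabla\varphi\cdot\mathbf d_{ij})^2+O(1).$$
Applying the same expansion in (5) gives $\sum\omega_{ij}\,\mathbf d_{ij}\cdot(\nabla\mathbf u)\,\mathbf d_{ij}=O(1)$ for any fixed smooth vector field $\mathbf u$ of compact support. It therefore suffices to represent each of the weights $w=\chi(r)$ and $w=\frac12\chi(r/M)-\chi(r)$ as
$$w\,I=\sum_a\nabla\varphi_a\otimes\nabla\varphi_a+\operatorname{sym}\nabla\mathbf u. \tag{16}$$

In polar coordinates $(r,\phi)$, take the three functions $A(r)\cos2\phi$, $A(r)\sin2\phi$ and $B(r)$, and the field $\mathbf u=(w-4A^2/r^2)\,\mathbf x$. The off-diagonal and hoop components of (16) hold identically. The radial component becomes
$$B'^2=-rw'+4(A^2/r)'-A'^2. \tag{17}$$
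For $w=\chi$, choose $A=0$ and $\varphi_0=B=\int_r^\infty s\,k(s)\,ds$. This proves (14).

For the second weight, $-rw'=\frac12(r/M)^2k(r/M)^2-r^2k(r)^2$. Choose
$$A=a_0\,r^2(1+r^2)^{-2/3}\,\vartheta(r/M),$$
where $\vartheta$ is smooth, equal to $1$ on $[0,\frac12]$ and zero on $[1,\infty)$. For $r\le M/2$, the number $\nu=rA'/A$ lies in $(\frac23,2]$, so
$$4(A^2/r)'-A'^2=(8\nu-4-\nu^2)\,A^2/r^2\ge\tfrac89A^2/r^2 .$$
Fix $a_0$ so large that $\frac89A^2/r^2>r^2k(r)^2$ on $(0,2]$, with strict inequality also after dividing by $r^2$ at $r=0$.

On $[M/2,M]$ the terms containing $A$ are $O(M^{-2/3})$, while $-rw'$ is bounded below by a positive constant. For large $M$, the right side of (17) divided by $r^2$ is therefore a smooth even function that is positive on $[0,2M)$. For $r\ge M$ it equals $k(r/M)^2/(2M^2)$. Thus (17) has a smooth, even, compactly supported solution $B$. The other two functions and $\mathbf u$ are also smooth at the origin and compactly supported. This proves (15). ∎

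**Theorem 3.** *(a) In every stable regular equilibrium, flat or puckered, with $|h|\le H$,*
$$|t_R(\mathbf z)|\le K(1+H^2)\qquad\text{for all }\mathbf z\text{ and all }R\ge1. \tag{18}$$
*(b) If a regular flat equilibrium has $\langle|t_R|\rangle\ge4K_0$ for some $R\ge1$, then it is unstable and $\Delta\ge c\,\langle|t_R|\rangle^2/R^4$.*

*Proof.* (a) Let $\varphi$ be one of the rescaled functions of Lemma 4, viewed as a function on the plane. Displace the atoms by $\mathbf u=(-h\nabla\varphi,\varphi)$, which is locally an infinitesimal rotation. Across a bond from $v$ to $j$, $\mathbf u$ changes by
$$\big(-(h_j-h_v)\nabla\varphi(\mathbf x_v),\ \nabla\varphi(\mathbf x_v)\cdot(\mathbf x_j-\mathbf x_v)\big)+O((1+H)/R).$$
The leading term does not change $G_v$ to first order. The first-order change $\delta G_v$ is therefore $O((1+H)/R)$, and $\sum_vq(\delta G_v)=O(1+H^2)$.

For $\psi=\partial_\mu\varphi$, the identity
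$$\Omega(h\psi)=\Omega(h,h\psi^2)+\sum\omega_{ij}h_ih_j(\psi_i-\psi_j)^2$$
and (5) show that $\Omega(h\psi)=O(H^2)$. By (3), the second-order change of energy is $\sum_\mu\Omega(u^\mu)+\sum_vq(\delta G_v)$. Stability thus implies $\Omega(\varphi)\ge-K(1+H^2)$.

Equation (14) now gives the lower bound in (18). Equation (15) gives
$$t_R(\mathbf z)\le\tfrac12t_{MR}(\mathbf z)+K(1+H^2).$$
The virial in (7) is periodic with zero mean and $\chi$ is smooth, so Poisson summation shows that $t_\Lambda(\mathbf z)\to0$ as $\Lambda\to\infty$. Iterating the last inequality gives the upper bound.

(b) By (14), Lemma 1 applies with $\Lambda=R$ and $y=\max(0,-t_R-K_0)$. By (8), $\langle y\rangle\ge\frac12\langle|t_R|\rangle-K_0\ge\frac14\langle|t_R|\rangle$. ∎

For flat states, part (a) does not depend on the choice (1). Take any finite-range site energy with bounded second derivatives that is invariant under translations, rotations and reflections. Its out-of-plane Hessian has the pair form (4). Invariance under tilting identifies $2\Omega(x^\mu,f)$ with the in-plane first variation, so (5) holds. When $H=0$, the proof uses nothing else.

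Glasses commonly show normal stress fluctuations [18], which in our notation means $\langle|t_R|\rangle\approx sR$ for some $s>0$. Whenever $\langle|t_R|\rangle\ge sR$ at the scale $R=4K_0/s\ge1$, part (b) gives $\Delta\ge cs^4$. This is a rigorous form of the competition between random stress and bending described in Ref. [9].

Part (a) also constrains the puckered state. If its stress fluctuations are normal up to a large scale $R$, then $H\ge c\sqrt{sR}$. Domes of bounded height can persist in a large stable sheet only if the local tension decays as $R^{-2}$, rather than the usual $R^{-1}$.

### 4.4 Loss of planar symmetry at any stiffness

We now remove all hypotheses on the stress.

**Theorem 4.** *For all $\alpha,\beta>0$, $\gamma\ge0$ and $D$, there is a length $\ell_0$ with the following property. If a network has $\rho>0$ $\ell_0$-isolated pentagons or heptagons per atom, then every regular flat equilibrium is unstable, and*
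$$n_-\ge c\rho^K,\qquad\Delta\ge c\rho^K .$$
*In particular, one such ring per cell suffices, whatever the rest of the network.*

*Proof.* Put $R=\ell_0/(40D)$, and let $Z$ be the union of the discs given by Lemma 3. Fix $\ell_0$ so large that Lemmas 2 and 3 give
$$\sum_{a=1}^4\Omega(f_a)\le t_R(\mathbf z)-2K_0-11\qquad(\mathbf z\in Z). \tag{19}$$
The discs have bounded overlap, so $Z$ occupies an area fraction $\tau\ge c\rho$. Let $m$ be the least positive integer with $2^m\tau\ge K_0+2$, and put $\Lambda=M^mR$.

Call $\mathbf z$ *quiet* if $\Omega\ge-1$ on each of the following functions:

- $\varphi_0^{\mathbf z,\Lambda}$;
- $\varphi_a^{\mathbf z,M^jR}$, for $a=1,2,3$ and $0\le j<m$;
- the four functions in (19), if $\mathbf z\in Z$.

At a quiet point, (14) gives $t_\Lambda\ge-K_0-1$. Iterating (15) gives
$$t_R\le2^{-m}t_\Lambda+2K_0+6 .$$
If the point also lies in $Z$, then (19) gives $t_R\ge2K_0+7$, and hence $t_\Lambda\ge2^m$. At every point, quiet or not, $|t_\Lambda|\le K\Lambda^2$.

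Let $\tau'$ be the area fraction of points that are not quiet. By (8),
$$0=\langle t_\Lambda\rangle\ge(\tau-\tau')2^m-(K_0+1)-\tau'K\Lambda^2 .$$
Thus $\tau'\ge(2^m+K\Lambda^2)^{-1}$. Apply Lemma 1 with $y$ the indicator function of the points that are not quiet. Since $2^m\le K/\rho$ and $\Lambda=R\,(2^m)^{\log_2M}$, both bounds follow. ∎

Li et al. [4] inferred from their samples that hexagons and heptagons alone would not break the planar symmetry. Theorem 4 shows that one well-separated heptagon does so, as continuum theory suggests [7].

To apply the theorem to random networks, we first produce isolated rings by bond switching. A switch flips one edge of the dual triangulation, whose vertices are the rings. In the triangular lattice dual to the honeycomb, take an $L\times L$ rhombus with an integer $L\ge\ell_0$. Flip the short diagonal of each of its unit cells, row by row and from left to right.

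Each flip adds one atom to the rings at the ends of the new diagonal, and removes one from the rings at the ends of the old diagonal. These changes telescope along rows and columns, so all rings have five, six or seven atoms throughout. At the end, the only non-hexagonal rings are two heptagons at the acute corners and two pentagons at the obtuse corners. Given an undisturbed margin of width $L$, each of these is surrounded by seven or five lattice triangles of side $L$. All four are therefore $\ell_0$-isolated. We call the rhombus together with its margin a *block*.

Now start from a honeycomb of $N$ atoms in a rhombic cell. Propose a switch of each bond at the times of an independent Poisson process of unit rate, up to a fixed time $T>0$. The acceptance rule may be arbitrary, provided that each step of the above sequence is accepted with probability at least $p>0$, whatever the network outside the block. One example is to accept every switch that keeps the ring sizes between five and eight. Another is a Metropolis rule at positive temperature for which these steps have bounded energy cost.

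**Theorem 5.** *Fix $\alpha,\beta,\gamma,D,T,p$. There is a $c>0$, depending only on these parameters, such that for all large $N$ the following holds with probability at least $1-e^{-cN}$. Every regular flat equilibrium of the random network is unstable, with $n_-\ge c$ and $\Delta\ge c$.*

*Proof.* Attach to each proposal an independent uniform mark in $[0,1]$, and accept the proposal when its mark is below its acceptance probability. Choose a number of disjoint blocks proportional to $N$.

Call a block successful if its $L^2$ prescribed edges are each proposed exactly once, in the prescribed order and with marks below $p$, and none of its other edges is proposed. These events are independent, and have a common positive probability that does not depend on $N$.

A triangle of the dual changes only when one of its own edges is flipped. A successful block therefore ends with four $\ell_0$-isolated rings, regardless of what happens elsewhere. By the Chernoff bound, at least $cN$ blocks succeed with probability at least $1-e^{-cN}$. Theorem 4 completes the proof. ∎

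## 5 Conclusion

For the valence force field (1), puckering is a general property of random networks. The flat state is never metastable. With the Keating energy alone, every network without three- or four-membered cycles, other than the honeycomb, leaves the plane spontaneously. With any bending stiffness, random bond switching gives an extensive number of imaginary modes and an extensive gain in energy. The height of a stable sheet can remain bounded only if its stress is anomalously uniform.

These results concern a classical energy, and their constants are conservative. They do not reproduce the density functional value of 0.1 eV per atom. Theorem 5 rests on a rare local pattern, so its constant is very small. Theorem 3(b) is the more useful criterion for a given sample. An unconditional growth law for the height of the puckered sheet remains open.
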